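\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\sE}{\mathscr E}
\newcommand{\sA}{\mathscr A}
\newcommand{\sV}{\mathscr V}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\Sb}{\overline S}
\newcommand{\vp}{\varphi}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Homeo}{Homeo}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MainThm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Mapping class groups with the Rokhlin property: a short proof]
{A short proof of the classification of mapping class groups with the Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
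We give a short proof of the theorem that determines which connected orientable 2-manifolds have a mapping class group with a dense conjugacy class.
A compactness argument takes the place of the structure theory of maximal ends, and no curve graphs or pseudo-Anosov maps are needed.
\end{abstract}

\maketitle

\section{Introduction}

When some conjugacy class of a topological group is dense, the group is said to have the \emph{Rokhlin property}.
The orientable 2-manifolds whose mapping class groups have this property were determined by Lanier and Vlamis \cite{LV} and, independently, by Hern\'andez Hern\'andez, Hru\v{s}\'ak, Morales, Randecker, Sedano, and Valdez \cite{HHMRSV}.

The purpose of this note is to give a simpler proof of their classification, in the form stated in \cite{LV}.
For a connected orientable 2-manifold \(S\), we give the group \(\Homeo^+(S)\) of orientation-preserving homeomorphisms the compact-open topology.
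Its quotient by homotopy is the mapping class group \(\mcg(S)\), which carries the quotient topology.
Self-similarity and maximal ends, two notions due to Mann and Rafi \cite{MR}, are recalled in Section~\ref{sec:prelim}.

\begin{MainThm}
Let \(S\) be a connected orientable 2-manifold.
Then \(\mcg(S)\) has the Rokhlin property if and only if one of the following holds:
\begin{enumerate}
\item \(S\) is the 2-sphere;
\item \(S\) is non-compact, its genus is zero or infinite, and its end space is self-similar and has a unique maximal end.
\end{enumerate}
\end{MainThm}

The plane, the flute surface, and the Loch Ness monster surface satisfy (2).
The ladder surface and the Cantor tree surface do not, and in our proof they fail for the same reason: each has an involution exchanging the two sides of a separating curve.

The harder implication is that the Rokhlin property forces (1) or (2).
For \(S\) of infinite type, one computation with Dehn twists shows that the Rokhlin property rules out such involutions, and also that it allows every compact set to be moved off itself.
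Moving larger and larger compact sets off themselves, and passing to a subsequence, we obtain an attracting end and a repelling end.
If these were different, we could build an involution exchanging the sides of a curve between them.
So they coincide, and (2) follows in a few lines.

\subsection*{Earlier work}

The proof in \cite{LV} rests on a trichotomy drawn from \cite{MR}: if all compact subsurfaces are displaceable, then the maximal ends form a point, a pair of points, or a Cantor set.
Separate arguments then exclude non-displaceable subsurfaces, the pair, and the Cantor set.
Two of these use subsurface projections and the Masur--Minsky theorem on the action of pseudo-Anosov maps on the curve graph, and the Cantor case also uses a stability lemma from \cite{MR}.
The proof in \cite{HHMRSV} is set in the language of Fra\"iss\'e classes and works with Dehn twists; it too relies on the Mann--Rafi theory of maximal ends.

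From \cite{MR} we take only definitions, and we do not even need to know in advance that maximal ends exist.
Apart from routine facts about curves and subsurfaces, we use the classification of surfaces, a textbook inequality for Dehn twists, and the Baire category theorem.

Several ideas below are borrowed.
Lemma~\ref{lem:twist} is a form of the ``Dehn twist trick'' of \cite{HHMRSV}, and the obstruction from non-displaceable sets appears in both original papers.
Lemma~\ref{lem:bf} is a classical back-and-forth argument; compare \cite[Lemma~5.4]{LV} and \cite[Lemma~2.8]{MT}.
Symmetries serve as obstructions in \cite{LV}, and the involutions we construct were known to exist by way of the trichotomy (see \cite{MT,LV2}).
Lemma~\ref{lem:polar} is modelled on Hopf's argument about the ends of a group \cite{Hopf} and on the convergence property of Gehring and Martin \cite{GM}.
Section~\ref{sec:unique} shortens the strategy of \cite[Section~4.1]{LV}, which Vlamis extended to homeomorphism groups in \cite[Theorem~11.1]{V}.
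What is new, as far as we know, is the use of attracting and repelling ends to bypass the trichotomy, together with a single obstruction that covers both of its excluded cases.
The second theorem of \cite{LV}, on comeager conjugacy classes, is not treated here.

\subsection*{Outline}

Section~\ref{sec:prelim} collects background.
In Section~\ref{sec:obstructions} we derive two consequences of the Rokhlin property, and in Section~\ref{sec:polar} we show that together they imply (2).
Section~\ref{sec:unique} proves that (2) is sufficient, and Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, \(S\) is a connected oriented 2-manifold without boundary.
Subsurfaces are closed subsets of \(S\) with compact boundary.
A connected surface has \emph{finite type} if its fundamental group is finitely generated, and \emph{infinite type} otherwise.

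\subsection{Polish groups and the joint embedding property}

A topological group has the \emph{joint embedding property} (JEP) if, for all nonempty open subsets \(U\) and \(V\), some conjugate of \(V\) meets \(U\).
The following is standard; see \cite[Theorem~2.1]{KR}.

\begin{Lem}
\label{lem:jep}
The Rokhlin property implies the JEP.
For Polish groups, the converse holds.
\end{Lem}

\begin{proof}
A dense conjugacy class meets both \(U\) and \(V\), which gives the first statement.
Given the JEP, the open set \(\bigcup_g gVg^{-1}\) is dense for each nonempty \(V\) in a countable basis.
By the Baire category theorem these sets have a common point, and its conjugacy class is dense.
\end{proof}

We will apply the converse only to \(\Homeo^+(S)\), which is Polish (see \cite[Section~2]{V}).

\subsection{The classification of surfaces}

Let \(\sE\) be the space of ends of \(S\) and \(\Sb=S\cup\sE\) the end compactification.
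Both are compact and metrizable, \(\sE\) is totally disconnected, and homeomorphisms of \(S\) extend to \(\Sb\).
An end is \emph{non-planar} if all of its neighborhoods have positive genus.
The non-planar ends form a closed set, which is nonempty exactly when \(S\) has infinite genus.

As in \cite{MR}, \emph{homeomorphisms between sets of ends are always required to take planar ends to planar ends and non-planar ends to non-planar ends}.
A \emph{clopen} set of ends is one that is open and closed in \(\sE\), and a \emph{copy} of a clopen set is a clopen set homeomorphic to it.

A separating simple closed curve \(c\) cuts \(\Sb\) into two closed connected sets that meet along \(c\); we call them the \emph{sides} of \(c\).
The sides that contain a given end form a neighborhood basis for that end in \(\Sb\).

We use the classification of surfaces in the following standard form.

\begin{Thm}[Ker\'ekj\'art\'o, Richards \cite{Richards}]
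\label{thm:classification}
Let \(\Sigma\) and \(\Sigma'\) be connected oriented surfaces of the same genus with compact, possibly empty, boundary.
Any homeomorphism between their end spaces and any orientation-preserving homeomorphism \(\partial\Sigma\to\partial\Sigma'\) are simultaneously induced by an orientation-preserving homeomorphism \(\Sigma\to\Sigma'\).
\end{Thm}

(The construction in \cite{Richards} realizes the prescribed map of ends, and the case with boundary follows by capping off with disks.)

\subsection{Curves and Dehn twists}
\label{sec:curves}

For this subsection, suppose that \(S\) has infinite type; our reference is \cite{FM}.
A simple closed curve is \emph{essential} if it bounds neither a disk nor a once-punctured disk.
Writing \(i\) for geometric intersection number, every essential curve \(c\) satisfies \(i(b,c)>0\) for some essential curve \(b\).
A \emph{multicurve} is a finite union of disjoint, pairwise non-isotopic essential curves.
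There is an exhaustion of \(S\) by connected finite-type subsurfaces, each bounded by a multicurve, whose Euler characteristics tend to \(-\infty\).

A homeomorphism that is close enough to the identity on a curve preserves its isotopy class and, if the curve separates, the set of ends on each side.
Hence the stabilizers of these objects are open in \(\mcg(S)\), and so are their cosets.

The left Dehn twist about \(c\) is denoted \(T_c\).
It acts trivially on \(\sE\) and commutes with every mapping class fixing \(c\).
A \emph{positive multitwist} about a multicurve \(c_1\cup\dots\cup c_k\) is a product \(\tau=T_{c_1}^{e_1}\cdots T_{c_k}^{e_k}\) with all \(e_j\geq1\).
By \cite[Proposition~3.4]{FM}, applied in a finite-type subsurface containing the curves involved, any two essential curves \(b\) and \(d\) satisfy
\begin{equation}
\label{eq:twist}
i(\tau^n(b),d)\ \geq\ n\sum_{j=1}^k e_j\, i(b,c_j)\, i(c_j,d)-i(b,d)
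\qquad\text{for all } n\geq1.
\end{equation}

\subsection{Comparing ends}

For ends \(x\) and \(y\), write \(y\preceq x\) if each neighborhood of \(x\) in \(\sE\) contains the image of some neighborhood of \(y\) under an element of \(\Homeo^+(S)\).
An end \(\mu\) is \emph{maximal} if \(\mu\preceq x\) implies \(x\preceq\mu\).
The space \(\sE\) is \emph{self-similar} if, in every partition of \(\sE\) into finitely many clopen sets, some piece contains a copy of \(\sE\).

We say that an end \(\nu\) \emph{absorbs} a set of ends if, for every clopen set \(\sA\) contained in that set and every neighborhood \(\sV\) of \(\nu\), there is a copy of \(\sA\) in \(\sV\ssm\{\nu\}\).
The next lemma is used in both directions of the main theorem; it allows \(\mu=\nu\).

\begin{Lem}
\label{lem:bf}
Let \(\mu\) and \(\nu\) be ends, both planar or both non-planar, with clopen neighborhoods \(\sX\) and \(\sY\) respectively.
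If \(\nu\) absorbs \(\sX\ssm\{\mu\}\) and \(\mu\) absorbs \(\sY\ssm\{\nu\}\), then there is a homeomorphism \(\sX\to\sY\) taking \(\mu\) to \(\nu\).
\end{Lem}

\begin{proof}
Fix a metric on \(\sE\).
We define clopen neighborhoods \(\sX=\sX_0\supset\sX_1\supset\cdots\) of \(\mu\) and \(\sY=\sY_0\supset\sY_1\supset\cdots\) of \(\nu\).
For even \(n\), choose \(\sX_{n+1}\subset\sX_n\) of diameter less than \(2^{-n}\), and obtain \(\sY_{n+1}\) by deleting from \(\sY_n\) a copy of \(\sX_n\ssm\sX_{n+1}\) that misses \(\nu\).
For odd \(n\), do the same with the roles exchanged.

The two sequences are neighborhood bases at \(\mu\) and \(\nu\), and for each \(n\) we have a homeomorphism \(\sX_n\ssm\sX_{n+1}\to\sY_n\ssm\sY_{n+1}\).
These maps, together with \(\mu\mapsto\nu\), form a bijection \(\sX\to\sY\).
It takes \(\sX_n\) onto \(\sY_n\), so it is continuous at \(\mu\) as well as elsewhere, and it is therefore a homeomorphism.
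\end{proof}

\subsection{Notational conventions}

Script letters denote sets of ends, \(\Sigma\) and \(\Omega\) denote subsets of \(S\) or \(\Sb\), and \(U\) and \(V\) denote subsets of groups.
We pass freely between a subsurface and its closure in \(\Sb\), and between curves or homeomorphisms and their isotopy classes.

\section{Two obstructions}
\label{sec:obstructions}

A set \(K\subset S\) is \emph{displaceable} if \(g(K)\cap K=\varnothing\) for some \(g\in\Homeo^+(S)\).
A \emph{flip} of \(S\) is an involution in \(\Homeo^+(S)\) that exchanges the two sides of a separating simple closed curve.

\begin{Thm}
\label{thm:obstructions}
Suppose that \(S\) has infinite type and \(\mcg(S)\) has the Rokhlin property.
Then
\begin{enumerate}
\item[(a)] every compact subset of \(S\) is displaceable, and
\item[(b)] \(S\) has no flip.
\end{enumerate}
\end{Thm}

Both parts come from the following lemma.

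\begin{Lem}
\label{lem:twist}
Let \(S\) have infinite type, and let \(\tau\) be a positive multitwist about a multicurve \(C\).
There is an open neighborhood \(U_\tau\) of \(\tau\) in \(\mcg(S)\) such that, if an element of \(U_\tau\) fixes an essential curve \(d\), then \(i(c,d)=0\) for every component \(c\) of \(C\).
\end{Lem}

\begin{proof}
For each component \(c\), choose a curve \(b_c\) with \(i(b_c,c)>0\).
Let \(U_\tau\) consist of those \(h\) with \(h(c)=c\) and \(h(b_c)=\tau(b_c)\) for all components \(c\).
Such an \(h\) commutes with \(\tau\), so \(h^n(b_c)=\tau^n(b_c)\) for all \(n\geq1\).
If \(h(d)=d\), then \eqref{eq:twist} gives
\[
i(b_c,d)=i(h^n(b_c),d)=i(\tau^n(b_c),d)\geq n\, i(b_c,c)\, i(c,d)-i(b_c,d).
\]
Since \(n\) is arbitrary, \(i(c,d)=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstructions}]
(a) Given a compact set \(K\), choose members \(\Sigma\subset\Sigma'\) of the exhaustion from Section~\ref{sec:curves} with \(K\subset\Sigma\) and \(\chi(\Sigma')<\chi(\Sigma)<0\).
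Let \(A\) be a finite set of essential curves that fills \(\Sigma'\), in the sense that any multicurve having zero intersection number with each of them can be isotoped off \(\Sigma'\).
For instance, take the curves of a pants decomposition of \(\Sigma'\), including \(\partial\Sigma'\), and add a curve in \(\Sigma'\) crossing each interior pants curve.

Let \(\tau\) be a positive multitwist about \(\partial\Sigma\), and let \(V\) be the open subgroup fixing each curve in \(A\).
By the JEP, there is an element \(h\in U_\tau\cap gVg^{-1}\) for some \(g\).
As \(h\) fixes \(g(a)\) for each \(a\in A\), Lemma~\ref{lem:twist} shows that these curves have zero intersection number with \(\partial\Sigma\).
So \(g^{-1}(\partial\Sigma)\) can be isotoped off \(\Sigma'\), and we may represent \(g\) by a homeomorphism with \(g(\Sigma')\cap\partial\Sigma=\varnothing\).

The connected set \(g(\Sigma')\) is then either contained in \(\Sigma\) or disjoint from it.
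In the first case, no component of its complement in \(\Sigma\) is a disk, since all the boundary curves are essential.
This gives \(\chi(\Sigma)\leq\chi(\Sigma')\), contrary to our choice.
Hence \(g(\Sigma')\cap\Sigma=\varnothing\), and \(g\) displaces \(K\).

(b) Suppose that a flip \(\sigma\) exchanges the sides of \(c\).
The two sides are homeomorphic, so both have infinite type.
Thus \(c\) is essential, and the sets of ends \(\sX\) and \(\sY\) of the two sides are nonempty.
Put \(\tau=T_c^2\) and consider the open sets
\[
U=\{h: h^2\in U_\tau,\ h(\sX)=\sY\},
\qquad
V=\{h: h(c)=c,\ h(\sX)=\sX\}.
\]
The identity is in \(V\).
Since \(\sigma\) commutes with \(T_c\), we have \((\sigma T_c)^2=\tau\), and so \(\sigma T_c\in U\).
By the JEP, there is an element \(h\in U\cap gVg^{-1}\) for some \(g\).

Now \(h\) fixes \(g(c)\) and preserves each of \(g(\sX)\) and \(g(\sY)\).
Lemma~\ref{lem:twist}, applied to \(h^2\), allows us to take \(g(c)\) disjoint from \(c\).
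Then one side of \(g(c)\) lies in a side of \(c\), so \(\sX\) or \(\sY\) contains a nonempty \(h\)-invariant set.
This is impossible, because \(h\) exchanges \(\sX\) and \(\sY\).
\end{proof}

\section{Attracting and repelling ends}
\label{sec:polar}

This section is purely topological.
Its goal is the following theorem.

\begin{Thm}
\label{thm:structure}
Suppose that \(S\) is non-compact, that every compact subset of \(S\) is displaceable, and that \(S\) has no flip.
Then the genus of \(S\) is zero or infinite, and \(\sE\) is self-similar and has a unique maximal end.
\end{Thm}

\begin{Def}
A pair \((\mu,\nu)\) of possibly equal ends is \emph{polar} if, for all neighborhoods \(\Omega_\mu\) of \(\mu\) and \(\Omega_\nu\) of \(\nu\) in \(\Sb\), there is \(g\in\Homeo^+(S)\) with
\[
g(\Sb\ssm\Omega_\nu)\subset\Omega_\mu.
\]
\end{Def}

The inclusion says that \(\Omega_\mu\cup g(\Omega_\nu)=\Sb\).
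From this form we see that if \((\mu,\nu)\) is polar, then so are \((\nu,\mu)\) and \((f(\mu),\nu)\) for every \(f\in\Homeo^+(S)\).
Note also that \emph{if \(S\) has positive genus, then both ends of a polar pair are non-planar}: taking \(\Omega_\nu\) to be the complement of a one-holed torus shows that every neighborhood of \(\mu\) contains a one-holed torus.

\begin{Lem}
\label{lem:polar}
If \(S\) is non-compact and all of its compact subsets are displaceable, then it has a polar pair.
\end{Lem}

\begin{proof}
Let \(K_1\subset K_2\subset\cdots\) be an exhaustion of \(S\) by compact connected subsurfaces, and fix \(x\in K_1\).
Choose \(g_n\in\Homeo^+(S)\) with \(g_n(K_n)\cap K_n=\varnothing\).
Neither \(g_n(x)\) nor \(g_n^{-1}(x)\) lies in \(K_n\), so along a subsequence these points converge to ends \(\mu\) and \(\nu\), respectively.

Let \(\Omega_\mu\) and \(\Omega_\nu\) be neighborhoods of these ends.
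Shrinking them, we may assume that both are sides of curves and that \(x\notin\Omega_\nu\).
Take \(n\) in the subsequence so large that \(K_n\) contains \(\partial\Omega_\mu\cup\partial\Omega_\nu\), that \(g_n(x)\in\Omega_\mu\), and that \(g_n^{-1}(x)\in\Omega_\nu\).

The connected set \(g_n^{-1}(K_n)\) misses \(\partial\Omega_\nu\) and contains \(g_n^{-1}(x)\), so it lies in \(\Omega_\nu\).
Consequently the connected set \(g_n(\Sb\ssm\Omega_\nu)\) misses \(K_n\), and in particular it misses \(\partial\Omega_\mu\).
It contains \(g_n(x)\), so it lies in \(\Omega_\mu\).
\end{proof}

\begin{Lem}
\label{lem:flip}
If \(S\) has a polar pair \((\mu,\nu)\) with \(\mu\neq\nu\), then \(S\) has a flip.
\end{Lem}

\begin{proof}
Choose a separating curve \(c\) with \(\mu\) and \(\nu\) on different sides.
Call these sides \(\Sigma_\mu\) and \(\Sigma_\nu\), and their sets of ends \(\sX\) and \(\sY\).

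We claim that \(\nu\) absorbs \(\sX\ssm\{\mu\}\).
Let \(\sA\subset\sX\ssm\{\mu\}\) be clopen, and let \(\sV\subset\sY\) be a neighborhood of \(\nu\) in \(\sE\).
The complement of \(\sA\cup\sY\) in \(\Sb\) is a neighborhood of \(\mu\), and \((\nu,\mu)\) is polar, so some \(g\in\Homeo^+(S)\) satisfies
\[
g(\sA\cup\sY)\subset\sV\subset\sY.
\]
Then \(g(\sA)\) and \(g^2(\sA)\) are copies of \(\sA\) in \(\sV\).
They are disjoint, because \(\sA\subset\sX\) and \(g(\sA)\subset\sY\) are disjoint.
So one of them misses \(\nu\), which proves the claim.
By symmetry, \(\mu\) absorbs \(\sY\ssm\{\nu\}\).

Either \(S\) has genus zero, or \(\mu\) and \(\nu\) are both non-planar.
In both cases \(\Sigma_\mu\) and \(\Sigma_\nu\) have the same genus, and Lemma~\ref{lem:bf} gives a homeomorphism \(\sX\to\sY\).
The two sides induce opposite orientations on \(c\).
By Theorem~\ref{thm:classification}, there is therefore an orientation-preserving homeomorphism \(\vp\colon\Sigma_\mu\to\Sigma_\nu\) that restricts to a reflection of the circle \(c\).
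Since \(\vp\) and \(\vp^{-1}\) agree on \(c\), the map equal to \(\vp\) on \(\Sigma_\mu\) and to \(\vp^{-1}\) on \(\Sigma_\nu\) is a flip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemmas~\ref{lem:polar} and~\ref{lem:flip}, there is a polar pair of the form \((\mu,\mu)\).
If the genus of \(S\) is positive, then \(\mu\) is non-planar and the genus is infinite.
For every \(f\in\Homeo^+(S)\) the pair \((f(\mu),\mu)\) is polar, so \(f(\mu)=\mu\) by Lemma~\ref{lem:flip}.

Let \(\sA\subset\sE\ssm\{\mu\}\) be clopen and let \(\sV\) be a neighborhood of \(\mu\).
As \((\mu,\mu)\) is polar, some \(g\in\Homeo^+(S)\) takes \(\sA\) into \(\sV\), and \(g(\sA)\) misses \(\mu\) because \(g\) fixes \(\mu\).
This has two consequences.

First, \(\mu\) absorbs \(\sE\ssm\{\mu\}\).
By Lemma~\ref{lem:bf}, every clopen neighborhood of \(\mu\) is a copy of \(\sE\), so \(\sE\) is self-similar.
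Second, \(x\preceq\mu\) for every end \(x\neq\mu\).
On the other hand \(\mu\not\preceq x\), since \(\Homeo^+(S)\) fixes \(\mu\).
Hence \(\mu\) is maximal and no other end is.
\end{proof}

\section{Self-similar end space with a unique maximal end}
\label{sec:unique}

We now prove sufficiency, working directly with homeomorphisms.

\begin{Thm}
\label{thm:sufficient}
Suppose that \(S\) is non-compact of zero or infinite genus, and that \(\sE\) is self-similar with a unique maximal end \(\mu\).
Then \(\Homeo^+(S)\) has the Rokhlin property.
\end{Thm}

These hypotheses remain in force for the rest of the section.
The group \(\Homeo^+(S)\) preserves the relation \(\preceq\), so it fixes \(\mu\).
Call a side of a separating curve a \emph{cap} if it does not contain \(\mu\).
Homeomorphisms take caps to caps, and every compact subset of \(\Sb\ssm\{\mu\}\) lies in a cap.

\begin{Lem}
\label{lem:caps}
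Let each of \(\Sigma\) and \(\Sigma'\) be a union of \(k\) disjoint caps.
\begin{enumerate}
\item[(a)] There is an orientation-preserving homeomorphism between the closures of \(\Sb\ssm\Sigma\) and \(\Sb\ssm\Sigma'\) that fixes \(\mu\).
\item[(b)] Every orientation-preserving homeomorphism \(\Sigma\to\Sigma'\) extends to an element of \(\Homeo^+(S)\).
\end{enumerate}
\end{Lem}

\begin{proof}
We first observe that any homeomorphism \(\vp\) from \(\sE\) onto a clopen set fixes \(\mu\).
Otherwise, \(\mu\) has a clopen neighborhood \(\sA\) disjoint from \(\vp(\sA)\).
Exchanging these two sets by \(\vp\) and \(\vp^{-1}\), and fixing all other ends, defines a homeomorphism of \(\sE\) that moves \(\mu\).
By Theorem~\ref{thm:classification} it is induced by an element of \(\Homeo^+(S)\), a contradiction.

Let \(\sV\) be a clopen neighborhood of \(\mu\).
By self-similarity, \(\sV\) or its complement contains a copy \(\vp(\sE)\) of \(\sE\).
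Since \(\vp(\mu)=\mu\), the copy lies in \(\sV\), and \(\vp\) takes \(\sE\ssm\{\mu\}\) into \(\sV\ssm\{\mu\}\).
Thus \(\mu\) absorbs \(\sE\ssm\{\mu\}\).
By Lemma~\ref{lem:bf}, any two clopen neighborhoods of \(\mu\) are homeomorphic by a map fixing \(\mu\).
Moreover, if \(S\) has infinite genus, then every such \(\sV\) contains a non-planar end, so \(\mu\) is non-planar.

The closures in (a) are connected, have \(k\) boundary circles, and are neighborhoods of \(\mu\).
By the previous paragraph, both have the same genus as \(S\), and their end spaces are homeomorphic by a map fixing \(\mu\).
Theorem~\ref{thm:classification} gives (a).
As it also lets us prescribe the map on the boundary, it gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
By Lemma~\ref{lem:jep}, it suffices to verify the JEP.
Let \(U_1\) and \(U_2\) be nonempty open subsets of \(\Homeo^+(S)\), and pick \(f_j\in U_j\).
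By the definition of the compact-open topology, there is a cap \(\Sigma\) such that every element agreeing with \(f_j\) on \(\Sigma\) lies in \(U_j\), for \(j=1,2\).
Choose a cap \(\Omega\) containing \(\Sigma\cup f_1(\Sigma)\cup f_2(\Sigma)\).

A closed disk \(D\subset S\ssm\Omega\) is also a cap.
Lemma~\ref{lem:caps}(a) gives a homeomorphism from the complement of \(D\) to the complement of \(\Omega\), and it carries \(\Omega\) onto a cap disjoint from \(\Omega\).
Extending its restriction to \(\Omega\) by Lemma~\ref{lem:caps}(b), we obtain \(g\in\Homeo^+(S)\) with \(g(\Omega)\cap\Omega=\varnothing\).

The caps \(\Sigma\) and \(g(\Sigma)\) are disjoint, as are \(f_1(\Sigma)\) and \(gf_2(\Sigma)\).
By Lemma~\ref{lem:caps}(b) again, some \(h\in\Homeo^+(S)\) agrees with \(f_1\) on \(\Sigma\) and with \(gf_2g^{-1}\) on \(g(\Sigma)\).
Then \(h\in U_1\cap gU_2g^{-1}\).
\end{proof}

\section{The classification: proof of Theorem~\ref{thm:main}}
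\label{sec:proof}

It remains to put the pieces together.

\begin{Thm}
\label{thm:main}
Let \(S\) be a connected orientable 2-manifold.
Then \(\mcg(S)\) has the Rokhlin property if and only if one of the following holds:
\begin{enumerate}
\item \(S\) is the 2-sphere;
\item \(S\) is non-compact, its genus is zero or infinite, and its end space is self-similar and has a unique maximal end.
\end{enumerate}
\end{Thm}

\begin{proof}
In case (1), \(\mcg(S)\) is trivial.
In case (2), Theorem~\ref{thm:sufficient} provides a dense conjugacy class in \(\Homeo^+(S)\), and its image is a dense conjugacy class in \(\mcg(S)\).

Conversely, suppose that \(\mcg(S)\) has the Rokhlin property.
If \(S\) has infinite type, then (2) follows from Theorems~\ref{thm:obstructions} and~\ref{thm:structure}.
If \(S\) has finite type, then \(\mcg(S)\) is discrete, so it is a single conjugacy class and hence trivial.
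This forces \(S\) to have genus zero, since a twist about a non-separating curve is nontrivial.
It also forces \(S\) to have at most one end, since any two punctures can be exchanged.
So \(S\) is the sphere or the plane, and the plane satisfies (2).
\end{proof}

\begin{Rem}
Theorems~\ref{thm:obstructions}, \ref{thm:structure}, and~\ref{thm:sufficient} form a cycle of implications, so they also give a criterion that does not mention ends.
For \(S\) of infinite type, \(\mcg(S)\) has the Rokhlin property if and only if every compact subset of \(S\) is displaceable and \(S\) has no flip.
The same cycle recovers the known fact that, for such \(S\), the group \(\Homeo^+(S)\) has the Rokhlin property exactly when \(\mcg(S)\) does \cite{V,LV2}.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series, vol.~49, Princeton University Press, 2012.

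\bibitem{GM}
F.~W. Gehring and G.~J. Martin, \emph{Discrete quasiconformal groups I}, Proc. London Math. Soc. (3) \textbf{55} (1987), 331--358.

\bibitem{HHMRSV}
J.~Hern\'andez Hern\'andez, M.~Hru\v{s}\'ak, I.~Morales, A.~Randecker, M.~Sedano, and F.~Valdez, \emph{Conjugacy classes of big mapping class groups}, J. London Math. Soc. (2) \textbf{106} (2022); arXiv:2105.11282.

\bibitem{Hopf}
H.~Hopf, \emph{Enden offener R\"aume und unendliche diskontinuierliche Gruppen}, Comment. Math. Helv. \textbf{16} (1944), 81--100.

\bibitem{KR}
A.~S. Kechris and C.~Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. London Math. Soc. (3) \textbf{94} (2007), 302--350.

\bibitem{LV}
J.~Lanier and N.~G. Vlamis, \emph{Mapping class groups with the Rokhlin property}, Math. Z. \textbf{302} (2022); arXiv:2105.11280.

\bibitem{LV2}
J.~Lanier and N.~G. Vlamis, \emph{Homeomorphism groups of 2-manifolds with the virtual Rokhlin property}, arXiv:2308.13138.

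\bibitem{MT}
J.~Malestein and J.~Tao, \emph{Self-similar surfaces: involutions and perfection}, arXiv:2106.03681.

\bibitem{MR}
K.~Mann and K.~Rafi, \emph{Large-scale geometry of big mapping class groups}, Geom. Topol. \textbf{27} (2023); arXiv:1912.10914.

\bibitem{Richards}
I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem{V}
N.~G. Vlamis, \emph{Homeomorphism groups of self-similar 2-manifolds}, arXiv:2306.08619.

\end{thebibliography}

\end{document}
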